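\documentclass[11pt]{amsart}
\usepackage[centering,includeheadfoot,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}\mathbf{x}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\diff}{\mathrm{diff}}

\begin{document}

\centerline{{\Large A Short Proof of the Continuum Limit}}
\vskip 2mm
\centerline{{\Large for the Discrete Network Formation Problem}}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Haskovec, Kreusser and Markowich showed that the network formation energy of Hu and Cai,
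posed on square grids of vanishing mesh size, $\Gamma$-converges to a functional constrained
by a Poisson equation, and that its minimizers converge once a diffusive term is added.
We give short proofs of both results for all metabolic exponents $\gamma>1$.
By Dirichlet's principle, the finite element and continuum pumping energies are maxima
of one functional over two nested spaces. The inclusion of the spaces gives the upper bound,
and interpolation of a fixed smooth function gives the lower bound.
The pressures need not be estimated, and no limit is taken in the Poisson equation.
\vskip 7mm

\noindent{\bf Math. Class. No.:} 49J45; 92C42; 65N30
\vskip 7mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:Intro}
In this paper we give a short proof of the continuum limit established by
Haskovec, Kreusser and Markowich \cite{HKM} for the Hu--Cai model \cite{Hu-Cai}
of biological transport networks.
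Let $\Omega:=(0,1)^2$ and $h:=1/N$ with $N\in\mathbb{N}$.
The network has the nodes $\mathbb{V}:=h\mathbb{Z}^2\cap\overline\Omega$,
and its set of unoriented edges $\Ed=\Ed_1\cup\Ed_2$ consists of the horizontal ($\Ed_1$)
and vertical ($\Ed_2$) segments between neighboring nodes.
An edge $e=(i,j)$ has conductivity $r+C_e$, where $C_e=C_{ij}\geq 0$ is variable and $r>0$ is fixed.
The Kirchhoff law
\begin{equation}\label{Kirchhoff}
   \sum_{j:\,(i,j)\in\Ed} (r+C_{ij})\frac{P_i-P_j}{h} = hS_i^h, \qquad i\in\mathbb{V},
\end{equation}
determines the pressures $P_i$ up to a constant, and the network consumes the energy
\begin{equation}\label{Egraph}
   E^h[C] := h^2\sum_{(i,j)\in\Ed}\left[(r+C_{ij})\left(\frac{P_i-P_j}{h}\right)^2
      +\frac{\nu}{\gamma}(r+C_{ij})^\gamma\right].
\end{equation}
Its two parts are the \emph{pumping term} and the \emph{metabolic term}.
Throughout, $\nu>0$ and $\gamma>1$.

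The sources and sinks come from a fixed $S\in L^2(\Omega)$ with $\int_\Omega S\dx=0$.
Cut each grid square along its descending diagonal, and let $W^h$ be the space of continuous functions
on $\overline\Omega$ that are affine on each of the resulting triangles.
With $\psi_i^h\in W^h$ the hat function of the node $i$, one sets
$S_i^h:=h^{-2}\int_\Omega S\psi_i^h\dx$.

In the continuum the conductivity is a tensor field $c=\operatorname{diag}(c_1,c_2)$
depending on $\mathbf{x}=(x,y)$.
We write $L^q_+(\Omega)$ and $H^1_+(\Omega)$ for the sets of such fields with nonnegative entries
in $L^q(\Omega)$ and $H^1(\Omega)$, respectively. The pressure $p[c]$ solves
\begin{equation}\label{Poisson}
   -\nabla\cdot((rI+c)\nabla p)=S
\end{equation}
with no flux through $\partial\Omega$, and the energy is $\E:=\K+\M$, where
\begin{equation}\label{Econt}
   \K[c]:=\int_\Omega \nabla p[c]\cdot(rI+c)\nabla p[c]\dx,\qquad
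   \M[c]:=\frac{\nu}{\gamma}\int_\Omega (r+c_1)^\gamma+(r+c_2)^\gamma\dx.
\end{equation}
Replacing $p[c]$ by its Galerkin approximation $p^h[c]\in W^h$ defines $\K^h$ and $\E^h:=\K^h+\M$,
the integral form of \eqref{Egraph}.
The main result of \cite{HKM}, Theorem~2 there, is the $\Gamma$-convergence
of $\E^h$ to $\E$ in $L^\gamma(\Omega)$; see \cite{DalMaso} for this notion.
It is complemented by \cite[Theorem 3]{HKM}, on the convergence of the minimizers of \eqref{Egraph}
with an added diffusive term.

The proof in \cite{HKM} follows the pressures. Given $c^N\to c$, a compactness argument
and an energy identity are used to show that $p[c^N]$ converges strongly to $p[c]$.
C\'ea's lemma and an approximation argument in the varying energy norms then compare $p^h[c^N]$ with $p[c^N]$.
We dispense with both parts and proceed in three steps:
\begin{enumerate}
\item
Write $\K^h[c]$ and $\K[c]$ as maxima of the same functional, affine in $c$, over nested spaces.
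This gives $\E^h\leq\E$; see Section \ref{sec:Aux}.
\item
Insert the interpolant of a fixed smooth function into the maximum.
This gives the lower bound, even along weakly convergent sequences,
and completes the proof of $\Gamma$-convergence; see Theorem \ref{thm:Gamma} in Section \ref{subsec:conv}.
\item
Average a continuum competitor over cells attached to the edges.
Up to a boundary layer, this increases none of the three terms of the energy with diffusion,
and the convergence of minimizers follows; see Section \ref{subsec:graph}
and Theorem \ref{thm:min} in Section \ref{subsec:diff}.
Unlike in \cite{HKM}, the discretized competitor need not be shown to converge.
\end{enumerate}

Two points in the formulation require care.
First, the results of \cite{HKM} involve unbounded limits $c$, for which \eqref{Poisson} may have
several weak solutions (see the Appendix). We specify $p[c]$ in Section~\ref{sec:Aux},
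and show in Remark \ref{rem:choice} that \cite[Theorem 2]{HKM} holds for no other choice.
Second, an edge lying on $\partial\Omega$ borders only one triangle, so that $\E^h$ gives it
half the weight it has in \eqref{Kirchhoff}--\eqref{Egraph}.
Section \ref{subsec:graph} accounts for this difference.

Finally, let us indicate where the ingredients come from.
Dirichlet's principle is a standard way of handling compliance in optimal design, see, e.g., \cite{BB},
and approximations of related energies were studied in \cite{PH} for elastic sheets
and in \cite{PFP} for optimal transport.
The closest work in method is that of Alves and Haskovec \cite{AH}, who use the principle
for a different limit of the Hu--Cai model, on dense graphs, where the Poisson equation becomes nonlocal.
Our Lemma \ref{lem:liminf} is the finite element counterpart of their lower bound.
Their upper bound uses a priori estimates and weak compactness of the discrete pressures,
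which are not needed here.
The convexity of the continuum energy was observed in \cite{HMP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An auxiliary variational principle}\label{sec:Aux}
For $c\in L^1_+(\Omega)$ we put
\[
   B_c(u,v):=\int_\Omega\nabla u\cdot(rI+c)\nabla v\dx,\qquad
   J_c(u):=2\int_\Omega Su\dx-B_c(u,u),
\]
and we identify pressures that differ by a constant.
By the Poincar\'e inequality and Fatou's lemma,
$V_c:=\{u\in H^1(\Omega);\ B_c(u,u)<\infty\}$ is a Hilbert space with scalar product $B_c$,
on which $u\mapsto\int_\Omega Su\dx$ is continuous.
Let $H_c$ be the closure of $C^\infty(\overline\Omega)$ in $V_c$. Then $W^h\subset H_c$.
Indeed, any $\psi\in W^h$ extends to a Lipschitz function on $\R^2$. The gradients of its mollifications
are uniformly bounded and converge almost everywhere, so dominated convergence applies.

The Riesz theorem provides unique $p[c]\in H_c$ and $p^h[c]\in W^h$ with
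\begin{equation}\label{weak}
   B_c(p[c],u)=\int_\Omega Su\dx\quad\mbox{for all } u\in H_c,\qquad
   B_c(p^h[c],\psi)=\int_\Omega S\psi\dx\quad\mbox{for all }\psi\in W^h.
\end{equation}
For bounded $c$ we have $H_c=H^1(\Omega)$, and $p[c]$ is the usual weak solution of \eqref{Poisson}.

\begin{lemma}[Dirichlet's principle]\label{lem:Dirichlet}
For every $c\in L^1_+(\Omega)$,
\[
   \K^h[c]=\max_{\psi\in W^h}J_c(\psi)\ \leq\ \max_{u\in H_c}J_c(u)
   =\sup_{\phi\in C^\infty(\overline\Omega)}J_c(\phi)=\K[c].
\]
In particular, $\K$ is convex.
\end{lemma}

\begin{proof}
Let $(X,p)$ be either $(W^h,p^h[c])$ or $(H_c,p[c])$. By \eqref{weak},
\[
   J_c(u)=B_c(p,p)-B_c(u-p,u-p)\qquad\mbox{for all }u\in X,
\]
so that $\max_X J_c=B_c(p,p)$. It remains to recall that $W^h\subset H_c$, that smooth functions are dense in $H_c$,
and that $J_c(\phi)$ is affine in $c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
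\section{The continuum limit on the 2D rectangular grid}\label{sec:2D}
We first prove the $\Gamma$-convergence of $\E^h$. We then transfer the two bounds to the graph energy $E^h$,
and finally add diffusion. All limits are taken as $h=1/N\to0$.

\subsection{Convergence of the integral functionals}\label{subsec:conv}

\begin{lemma}\label{lem:liminf}
If $c^N\in L^1_+(\Omega)$ converge weakly in $L^1(\Omega)$ to $c$, then $\K[c]\leq\liminf\K^h[c^N]$.
\end{lemma}

\begin{proof}
Fix $\phi\in C^\infty(\overline\Omega)$ and let $\phi^h\in W^h$ agree with $\phi$ at the nodes.
On each triangle, the partial derivatives of $\phi^h$ are difference quotients of $\phi$ along the two legs.
Hence $\phi^h\to\phi$ and $\nabla\phi^h\to\nabla\phi$ in $L^\infty(\Omega)$.
Since $c^N$ is bounded and weakly convergent in $L^1(\Omega)$, Lemma \ref{lem:Dirichlet} gives
\[
   \K^h[c^N]\geq J_{c^N}(\phi^h)\to J_c(\phi).
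\]
Now take the supremum over $\phi$.
\end{proof}

This already yields the main theorem.

\begin{theorem}\label{thm:Gamma}
Let $\gamma>1$ and let $S\in L^2(\Omega)$ have zero mean.
In the norm topology of $L^\gamma(\Omega)$, the functionals $\E^h$ $\Gamma$-converge to $\E$,
both on $L^\infty_+(\Omega)$ and on $L^\gamma_+(\Omega)$. More precisely:
\begin{itemize}
\item[(i)]
If $c^N\in L^\gamma_+(\Omega)$ converge to $c$ in $L^\gamma(\Omega)$, strongly or weakly, then
$\E[c]\leq\liminf\E^h[c^N]$.
\item[(ii)]
For every $c\in L^\gamma_+(\Omega)$ and every $h$ we have $\E^h[c]\leq\E[c]$.
Thus the constant sequence is a recovery sequence.
\end{itemize}
\end{theorem}

\begin{proof}
The $L^\gamma$-norm, and with it $\M$, is weakly lower semicontinuous, so (i) follows from Lemma~\ref{lem:liminf}.
Adding $\M[c]$ to the inequality of Lemma \ref{lem:Dirichlet} gives (ii).
\end{proof}

\begin{remark}\label{rem:choice}
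Our choice of $p[c]$ is forced by (i), even if only bounded, strongly convergent $c^N$ are admitted, as in \cite{HKM}.
Let $q\in H^1(\Omega)$ be a different weak solution, so that $B_c(q,\phi)=\int_\Omega S\phi\dx$
for all $\phi\in C^\infty(\overline\Omega)$.
Either $B_c(q,q)=\infty$, or $q-p[c]$ is orthogonal to $H_c$ in $V_c$. In both cases $B_c(q,q)>\K[c]$.
Now let $c^N\in L^\infty_+(\Omega)$ be obtained by averaging $c$ over each triangle.
Then $c^N\to c$ in $L^\gamma(\Omega)$ and $B_{c^N}=B_c$ on $W^h$, whence
\[
   \limsup\E^h[c^N]\leq\K[c]+\M[c]<B_c(q,q)+\M[c].
\]
So (i) would be false with $q$ in place of $p[c]$.
\end{remark}

\subsection{Bounds for the discrete energy functional}\label{subsec:graph}
Continue the triangulation periodically to $\R^2$. For $e\in\Ed$, let $R_e$ be the open parallelogram
formed by the two triangles that share the edge $e$.
For fixed $k\in\{1,2\}$ the sets $R_e$, $e\in\Ed_k$, are disjoint translates of each other, of area $h^2$.
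They cover $\Omega$ up to a null set and lie in $\Omega_h:=(-h,1+h)^2$.
We pass from edge conductivities $C$ to fields on $\Omega$, and from fields $c$ on $\R^2$ to edge conductivities, by
\[
   (\Q_0^h[C])_k:=C_e\quad\mbox{on }R_e\cap\Omega,\qquad
   (\A^h[c])_e:=\frac1{h^2}\int_{R_e}c_k\dx,\qquad\mbox{for }e\in\Ed_k.
\]

Let $\delta_e\psi$ be the increment of $\psi\in W^h$ along $e\in\Ed_k$ in the $k$-th coordinate direction.
Then $\partial_k\psi=\delta_e\psi/h$ on $R_e\cap\Omega$, so that for every $c\in L^1_+(\Omega)$,
\begin{equation}\label{edges}
   B_c(\psi,\psi)=\sum_{k=1}^2\sum_{e\in\Ed_k}\frac{(\delta_e\psi)^2}{h^2}\int_{R_e\cap\Omega}(r+c_k)\dx.
\end{equation}
The area of $R_e\cap\Omega$ is $h^2/2$ if $e\subset\partial\Omega$ and $h^2$ otherwise.
We therefore define $\widetilde\Q^h[C]$ like $\Q_0^h[C]$, but with $r+2C_e$ in place of $C_e$ for $e\subset\partial\Omega$.
For $c=\widetilde\Q^h[C]$ the form \eqref{edges} equals $\sum_e(r+C_e)(\delta_e\psi)^2$.
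By polarization, the second equation in \eqref{weak} with $\psi=\psi_i^h$ is then the Kirchhoff law \eqref{Kirchhoff}
for the nodal values of $p^h[c]$. Consequently,
\begin{equation}\label{reform}
   E^h[C]=\K^h[\widetilde\Q^h[C]]+\frac{\nu}{\gamma}\,h^2\sum_{e\in\Ed}(r+C_e)^\gamma
   \ \geq\ \K^h[\widetilde\Q^h[C]]+\M[\Q_0^h[C]].
\end{equation}

\begin{lemma}\label{lem:graph}
\begin{itemize}
\item[(i)]
If $C^N\geq0$ and $\Q_0^h[C^N]$ converges weakly in $L^\gamma(\Omega)$ to $c$, then $\E[c]\leq\liminf E^h[C^N]$.
\item[(ii)]
If $c\in L^\gamma_+(\R^2)$, then $\limsup E^h[\A^h[c]]\leq\E[c|_\Omega]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The difference $\widetilde\Q^h[C^N]-\Q_0^h[C^N]$ is bounded in $L^\gamma(\Omega)$ and vanishes
outside a set of area $O(h)$. By H\"older's inequality it tends to zero in $L^1(\Omega)$.
Apply Lemma \ref{lem:liminf} and the weak lower semicontinuity of $\M$ to the right-hand side of \eqref{reform}.

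(ii) Let $C:=\A^h[c]$. For $e\in\Ed_k$ we have $h^2(r+C_e)\geq\int_{R_e\cap\Omega}(r+c_k)\dx$,
so \eqref{edges} gives $B_{\widetilde\Q^h[C]}(\psi,\psi)\geq B_c(\psi,\psi)$ on $W^h$.
By Lemma \ref{lem:Dirichlet} and by Jensen's inequality, respectively,
\[
   \K^h[\widetilde\Q^h[C]]\leq\K[c|_\Omega],\qquad
   h^2\sum_{e\in\Ed_k}(r+C_e)^\gamma\leq\int_{\Omega_h}(r+c_k)^\gamma\dx.
\]
Insert these into the identity in \eqref{reform} and let $h\to0$.
\end{proof}

\subsection{Diffusion and convergence of the energy minimizers}\label{subsec:diff}
We recall the diffusive term of \cite{HKM}.
The midpoints $m_e$ of the edges $e\in\Ed_1$ form a square grid in $[h/2,1-h/2]\times[0,1]$.
Cut its squares along the descending diagonals, interpolate the values $C_e$ linearly,
and continue the result to the two remaining strips of $\Omega$ as a function independent of $x$.
This defines $\Q_1^h[C]$. Exchanging the roles of $x$ and $y$ defines $\Q_2^h[C]$.
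Each $\Q_k^h[C]$ is continuous, nonnegative and piecewise affine. Its pieces, triangles and boundary rectangles,
have area $h^2/2$ and diameter at most $\sqrt2h$.

To the Dirichlet integral, a triangle contributes half the sum of the squared increments along its legs,
and a rectangle half the squared increment along its long side. Thus
\begin{equation}\label{Dk}
   \D_k[C]:=\int_\Omega|\nabla\Q_k^h[C]|^2\dx
   =\sum_{\substack{\{e,e'\}\subset\Ed_k\\ |m_e-m_{e'}|=h}}\omega_{ee'}(C_e-C_{e'})^2,
\end{equation}
where $\omega_{ee'}=1/2$ if $e$ and $e'$ lie on the same side of $\partial\Omega$, and $\omega_{ee'}=1$ otherwise.
For a diffusion constant $D^2>0$ the energies are
\[
   E^h_\diff[C]:=D^2\big(\D_1[C]+\D_2[C]\big)+E^h[C],\qquad
   \E_\diff[c]:=D^2\int_\Omega|\nabla c_1|^2+|\nabla c_2|^2\dx+\E[c].
\]
Being continuous and coercive, $E^h_\diff$ attains its minimum over $C\geq0$.

\begin{lemma}\label{lem:diff}
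Let $k\in\{1,2\}$.
\begin{itemize}
\item[(i)]
For all $C\geq0$ we have $\|\Q_k^h[C]-(\Q_0^h[C])_k\|_{L^2(\Omega)}^2\leq \kappa h^2\,\D_k[C]$, with an absolute constant $\kappa$.
\item[(ii)]
For all $c\in H^1_+(\R^2)$ we have $\D_k[\A^h[c]]\leq\int_{\Omega_h}|\nabla c_k|^2\dx$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u:=\Q_k^h[C]$ and $e\in\Ed_k$. All affine pieces of $u$ that meet $R_e$ lie in the disc $U_e$
of radius $3h$ about $m_e$. Hence $|\nabla u|^2\leq2h^{-2}\int_{U_e\cap\Omega}|\nabla u|^2\dx$ almost everywhere in $R_e\cap\Omega$.
This set is convex, its closure contains $m_e$, and $u(m_e)=C_e$. Therefore
\[
   \int_{R_e\cap\Omega}|u-C_e|^2\dx\leq18h^2\int_{U_e\cap\Omega}|\nabla u|^2\dx.
\]
Sum over $e\in\Ed_k$, noting that no point lies in more than $49$ of the discs.

(ii) Let $C:=\A^h[c]$ and let $v$ be one of the two coordinate unit vectors.
If $e$ and $e'=e+hv$ belong to $\Ed_k$, the Cauchy--Schwarz inequality gives
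\[
   (C_{e'}-C_e)^2=\left(\frac1h\int_0^1\int_{R_e+thv}\partial_vc_k\dx\dd t\right)^2
   \leq\int_0^1\int_{R_e+thv}|\partial_vc_k|^2\dx\dd t.
\]
For fixed $t$ and $v$ these sets $R_e+thv$ are disjoint, and they lie in $\Omega_h$ because $\Omega_h$ is convex.
Sum over $e$ and $v$ and use \eqref{Dk}.
\end{proof}

The following statement contains \cite[Theorem 3]{HKM}, where weak convergence is asserted.

\begin{theorem}\label{thm:min}
Let $\gamma>1$, let $S\in L^2(\Omega)$ have zero mean, and let $C^N$ be a global minimizer of $E^h_\diff$ for each $h=1/N$.
Then $c^N:=\operatorname{diag}(\Q_1^h[C^N],\Q_2^h[C^N])$ converges strongly in $H^1(\Omega)$
to the unique global minimizer $c$ of $\E_\diff$ on $H^1_+(\Omega)$, and $E^h_\diff[C^N]\to\E_\diff[c]$.
\end{theorem}

\begin{proof}
Take any $b\in H^1_+(\Omega)$. Extending its entries and passing to positive parts,
we obtain an extension $\bar b\in H^1_+(\R^2)$ with compact support.
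It lies in $L^\gamma(\R^2)$ by the Sobolev embedding.
Minimality of $C^N$ and parts (ii) of Lemmas \ref{lem:graph} and \ref{lem:diff} give
\begin{equation}\label{upper}
   \limsup E^h_\diff[C^N]\leq\limsup E^h_\diff[\A^h[\bar b]]\leq\E_\diff[b]<\infty.
\end{equation}
In particular, $\nabla c^N$ is bounded in $L^2(\Omega)$ and, by \eqref{reform}, $\Q_0^h[C^N]$ is bounded in $L^\gamma(\Omega)$.
Lemma \ref{lem:diff}(i) shows that $c^N-\Q_0^h[C^N]\to0$ in $L^2(\Omega)$.
So the means of $c^N$ are bounded, and $c^N$ is bounded in $H^1(\Omega)$ by the Poincar\'e inequality.

Every subsequence thus has a further subsequence along which $c^N$ converges weakly in $H^1(\Omega)$,
and $\Q_0^h[C^N]$ weakly in $L^\gamma(\Omega)$, to a common limit $c\in H^1_+(\Omega)$.
Along it, weak lower semicontinuity of the norm and Lemma \ref{lem:graph}(i) yield
\begin{equation}\label{lower}
   \|\nabla c\|_{L^2(\Omega)}^2\leq\liminf\|\nabla c^N\|_{L^2(\Omega)}^2,\qquad \E[c]\leq\liminf E^h[C^N].
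\end{equation}
Together with \eqref{upper} this gives $\E_\diff[c]\leq\E_\diff[b]$ for all $b$, so $c$ is a global minimizer.
The choice $b=c$ shows that both sequences in \eqref{lower} converge to the respective left-hand sides.
Hence the energies converge, and $c^N\to c$ strongly in $H^1(\Omega)$.
Finally, $\K$ and the Dirichlet integral are convex and $\M$ is strictly convex.
The minimizer is therefore unique, and the whole sequence converges.
\end{proof}

\begin{remark}\label{rem:nodiff}
Minimizers converge without diffusion as well. Let $C^N$ minimize $E^h$, and extend competitors $b\in L^\gamma_+(\Omega)$ by zero.
The same argument, now using only Lemma \ref{lem:graph}, shows that $\Q_0^h[C^N]$ converges weakly in $L^\gamma(\Omega)$
to the unique minimizer $c$ of $\E$ on $L^\gamma_+(\Omega)$, and that $E^h[C^N]\to\E[c]$.
Since the two terms on the right of \eqref{reform} satisfy their lower bounds separately, $\M[\Q_0^h[C^N]]\to\M[c]$.
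By uniform convexity of $L^\gamma(\Omega)$ the convergence is strong.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}\label{sec:App}
This section is not used in the proofs above. It explains why $p[c]$ had to be specified:
for every $\gamma>1$ we construct $c\in L^\gamma_+(\Omega)$ with $H_c\neq V_c$.
Adding to $p[c]$ a nonzero element of $V_c$ orthogonal to $H_c$ then gives a second weak solution of \eqref{Poisson} with finite energy.
The phenomenon is well known for weighted Sobolev spaces, see Zhikov \cite{Zhikov},
and the example follows the idea of the fractal constructions of Balci, Diening and Surnachev \cite{BDS}.

Put $s:=(\gamma-1)/(\gamma+1)$ and choose $\lambda>0$ with $2\lambda^{1-s}<1$.
Let $Z$ be the Cantor set obtained from $[1/3,2/3]$ by repeatedly keeping the two end pieces of relative length $\lambda$,
and let $\rho(x):=\operatorname{dist}(x,Z)$.
Then $Z$ is a null set, and $a:=\int_0^1\rho^{-s}\dd x$ is finite because $\sum_n2^n\lambda^{n(1-s)}<\infty$.
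Define $c_1=c_2:=\rho(x)^{s-1}$ on $G:=\{(x,y)\in\Omega;\ y<\rho(x)\}$ and $c:=0$ elsewhere.
Then $\int_\Omega c_1^\gamma\dx=a$.

For $\phi\in C^\infty(\overline\Omega)$, integration along the curves $y=t\rho(x)$, $0<t<1$,
and the Cauchy--Schwarz inequality give
\begin{equation}\label{obstruction}
   \left|\int_0^1\phi(1,t/3)-\phi(0,t/3)\dd t\right|^2
   \leq2\left(\int_G\frac{|\nabla\phi|}{\rho}\dx\right)^2
   \leq2a\int_\Omega\nabla\phi\cdot c\nabla\phi\dx.
\end{equation}
By the trace theorem, the inequality between the outer terms extends to all $\phi\in H_c$.

Let $F:\R\to[0,1]$ be the nondecreasing Cantor function of $Z$, which is H\"older continuous with some exponent $\beta>0$,
and set $u(x,y):=\frac1{2y}\int_{x-y}^{x+y}F(\xi)\dd\xi$. Then
\[
   \partial_xu=\frac{F(x+y)-F(x-y)}{2y},\qquad \partial_yu=\frac{F(x+y)+F(x-y)-2u}{2y},
\]
so that $|\partial_yu|\leq\partial_xu\leq Ly^{\beta-1}$ with a constant $L$.
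Since $\int_0^1\partial_xu\dd x\leq1$, we obtain $\int_\Omega|\nabla u|^2\dx\leq2L/\beta$.
On $G$ we have $u=F(x)$ and $\nabla u=0$. Hence $u\in V_c$, and for $\phi=u$ the right-hand side of \eqref{obstruction}
is $0$ while the left-hand side is $1$. Thus $u\notin H_c$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
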